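\documentclass[aps,prb,10pt,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Provably Optimal Symbolic Matrix Product Operators and Tree Tensor Network Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A symbolic matrix product operator (MPO) or tree tensor network operator (TTNO) represents a Hamiltonian for all values of its couplings at once. The bipartite graph method gives the smallest such network when all prefactors are independent. For shared prefactors, symbolic Gaussian elimination has been proposed, with its optimality left open. We solve the problem for all Hamiltonians that are linear in their symbols. The smallest possible dimension of a bond is the noncommutative rank of the coefficient matrix at that bond. A single network attains these values on all bonds of any tree, and for trees of bounded degree it is found in deterministic polynomial time. Symbolic Gaussian elimination can exceed this optimum exponentially, already with two symbols. If the Hamiltonian also has a fixed numerical part, our construction is within a factor of two of the best network with polynomial entries, and we prove that any smaller constant factor is NP-hard to achieve.
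\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Tensor network algorithms for ground states and time evolution take the Hamiltonian as a matrix product operator (MPO) or a tree tensor network operator (TTNO), and their cost grows with its bond dimensions \cite{Schollwock2011,Li2024}. If all coefficients are given numbers, successive rank decompositions yield the smallest exact network \cite{Grasedyck2010,Hubig2017,Corbett2025}. Parameter scans, time-dependent couplings and gradients call for a \emph{symbolic} network, which is built once and is valid for all coupling values.

Symbolic constructions based on automata and state diagrams merge common parts of operator strings \cite{Crosswhite2008,Milbradt2024}. This idea also underlies the recent schemes of Refs.~\cite{Morais2026,Javanmard2026}. Ren \emph{et al.}\ showed that minimum vertex covers of bipartite graphs give an optimal MPO if every term has its own independent prefactor \cite{Ren2020}, and Li \emph{et al.}\ carried the method over to trees \cite{Li2024}. \c{C}ak{\i}r, Milbradt and Mendl \cite{Cakir2025} observed that it fails to be optimal when terms share prefactors. They added a symbolic Gaussian elimination (SGE) step, which reached the singular value decomposition (SVD) benchmark in their tests, and left a proof of optimality open. We know of no earlier construction with an optimality guarantee for general shared prefactors.

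We give such a construction. In Section~\ref{sec:theory} we replace vertex covers by covers made of subspaces. The size of a minimum cover is the noncommutative rank \cite{Fortin2004}, which is computable in polynomial time \cite{Garg2020,Ivanyos2018,Hamada2021,Franks2023}. Section~\ref{sec:method} contains the main result, Theorem~\ref{thm:main}: the noncommutative rank is the exact optimum at each bond, and all these optima are attained together. The key step is that a canonical choice of minimum covers is automatically compatible across the tree. In Section~\ref{sec:eval} we show that SGE can be exponentially worse than the optimum (Theorem~\ref{thm:sge}). We also show that the SVD rank is not always attainable symbolically, and we determine the exact approximation threshold for Hamiltonians with a fixed numerical part (Theorem~\ref{thm:hard}). Section~\ref{sec:discussion} discusses the scope of the results. All of them are analytical, and we report no numerical experiments.

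\section{Theory}
\label{sec:theory}

\subsection{Hamiltonians with Symbolic Coefficients}

We fix a tree with sites $v=1,\dots,L$. Let $V_v$ be the finite-dimensional space of operators on site $v$, with the Hilbert--Schmidt inner product. Purely virtual sites have $V_v=\C$. For a set $A$ of sites, $\bar A$ is its complement and $V_A=\bigotimes_{v\in A}V_v$. Tensor factors are always identified by their sites, whatever the order in which we write them.

The input is a sum of operator strings,
\begin{equation}
\label{eq:ham}
\begin{split}
H(s)&=\sum_{k=1}^K\gamma_k(s)\,O_k^{(1)}\otimes\cdots\otimes O_k^{(L)}\\
&=H_0+\sum_{\mu=1}^m s_\mu H_\mu ,
\end{split}
\end{equation}
whose prefactors are affine functions of the symbols $s=(s_1,\dots,s_m)$. We call $H$ \emph{linear} if $H_0=0$. This includes the setting of Ref.~\cite{Cakir2025}, where each $\gamma_k$ is a rational multiple of one symbol. We put $\cH=\spn\{H_0,\dots,H_m\}$ and assume $\cH\neq0$.

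\subsection{Symbolic Tree Tensor Network Operators}

A TTNO gives each bond $e$ a set of $D_e$ labels. For each choice of labels on the bonds at a site $v$, it specifies an \emph{entry} in $V_v$. Its value is the sum, over all labelings of the tree, of the tensor product of the entries. An MPO is a TTNO on a chain. We write $D_{\max}=\max_eD_e$.

In a \emph{symbolic} TTNO for $H$, the entries are functions of $s$ and the value is $H(s)$. We use three classes, each contained in the next.
\begin{itemize}
\item \emph{First order:} the entries are affine in $s$, and in every labeling whose entries are all nonzero, at most one entry depends on $s$.
\item \emph{Polynomial:} the entries are polynomials in $s$ with complex coefficients, of any degree.
\item \emph{Regular:} the entries are defined for real $s$ near $0$ and are differentiable at $0$.
\end{itemize}
The networks produced in Refs.~\cite{Ren2020,Li2024,Cakir2025} are polynomial.

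\subsection{Cut Matrices and Covers}

For a set $A$ of sites, we view $H_\mu\in V_A\otimes V_{\bar A}$ as a linear map $\Gamma_\mu^A\colon V_{\bar A}^*\to V_A$. The \emph{cut matrix} is
\begin{equation}
\Gamma^A(s)=\Gamma_0^A+\sum_{\mu=1}^m s_\mu\Gamma_\mu^A .
\end{equation}
In bases of left and right substrings, this is the matrix $\Gamma$ of Ref.~\cite{Cakir2025}.

A \emph{cover} is a pair of subspaces $P\subseteq V_A$, $Q\subseteq V_{\bar A}$ with
\begin{equation}
\label{eq:cover}
\cH\subseteq P\otimes V_{\bar A}+V_A\otimes Q .
\end{equation}
Its size is $\dim P+\dim Q$. If $Q^\circ\subseteq V_{\bar A}^*$ denotes the annihilator of $Q$, then Eq.~\eqref{eq:cover} says that $\Gamma_\mu^AQ^\circ\subseteq P$ for all $\mu$. A vertex cover is the special case in which $P$ and $Q$ are spanned by substrings. The definition applies to any matrix that is affine in $s$.

For a bond $e$ with sides $A$ and $\bar A$, we define
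\begin{align}
n_e&=\text{the minimum size of a cover},\\
r_e&=\max_s\,\rank\Gamma^A(s).
\end{align}
Thus $r_e$ is the bond dimension found by an SVD at generic parameter values. By a theorem of Fortin and Reutenauer \cite{Fortin2004}, $n_e$ is the \emph{noncommutative rank} of $\Gamma^A$, that is, its rank when the symbols do not commute. We only use the definition by covers.

\section{Methodology - Algorithm}
\label{sec:method}

\begin{theorem}
\label{thm:main}
Let $H$ have the form \eqref{eq:ham}, on any tree.
\begin{enumerate}
\item[(a)] There is a first-order TTNO for $H$ with $D_e=n_e$ on every bond.
\item[(b)] If $H$ is linear, every regular TTNO for $H$ has $D_e\ge n_e$ on every bond. For any $H_0$, the same holds for every first-order TTNO.
\item[(c)] For input data in $\Q(i)$ and trees of bounded degree, the TTNO in (a) can be computed in deterministic polynomial time.
\end{enumerate}
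\end{theorem}

For linear $H$, one network therefore minimizes the maximum bond dimension, the mean bond dimension, and every other cost that is nondecreasing in each $D_e$. We first treat one bond and then the whole tree. Part (c) is proved in Appendix~\ref{app:impl}.

\subsection{Optimization of a Single Bond}

\subsubsection{The Lower Bound}

Contracting each side of a bond writes the cut matrix as
\begin{equation}
\label{eq:factor}
\Gamma(s)=\alpha(s)\beta(s),
\end{equation}
where $\alpha$ has $D_e$ columns and $\beta$ has $D_e$ rows.

\begin{lemma}
\label{lem:lower}
Let $\Gamma(s)=\sum_{\mu\ge1}s_\mu\Gamma_\mu$ have a factorization \eqref{eq:factor} with inner dimension $D$ whose factors are differentiable at $0$. Then $\Gamma$ has a cover of size at most $D$.
\end{lemma}

\begin{proof}
From $\alpha(0)\beta(0)=0$ we get $\rank\alpha(0)+\rank\beta(0)\le D$. Differentiating at $0$ gives
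\begin{equation}
\Gamma_\mu=\alpha(0)\,\partial_\mu\beta(0)+\partial_\mu\alpha(0)\,\beta(0).
\end{equation}
So the column space of $\alpha(0)$ and the row space of $\beta(0)$ form a cover.
\end{proof}

Expansions of this type also underlie the homogeneous rank of Ref.~\cite{Efremenko2018}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The first claim is Lemma~\ref{lem:lower}. For the second, write $H(s)=\sum_{a=1}^{D_e}\alpha_a(s)\otimes\beta_a(s)$. Suppose that $\alpha_a$ and $\beta_a$ both depend on $s$. Then each side has a labeling, with label $a$ on $e$, whose entries are nonzero and not all constant. Joining the two contradicts the first-order property. Hence each $a$ has a constant factor. Let $P$ be spanned by the constant $\alpha_a$, and $Q$ by the $\beta_a$ of the remaining labels. This is a cover of size at most $D_e$.
\end{proof}

\subsubsection{Canonical Minimum Covers}

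A cover tells us which side of the bond carries the symbols. Operators in $P$ are constant and their partners on the other side depend on $s$, and likewise for $Q$. These are the normal and complementary operators of Ref.~\cite{Ren2020}.

Minimum covers chosen separately at different bonds need not fit together. For $H=s\,X\otimes X\otimes X$, one minimum cover of the first bond places $s$ on site $1$, while one of the second bond places it on site $3$. We therefore need a canonical choice.

Given linear maps $\Gamma_\mu\colon E\to F$, call a pair of subspaces $(Y,P)$ \emph{admissible} if $\Gamma_\mu Y\subseteq P$ for all $\mu$. Call it \emph{optimal} if it maximizes the \emph{deficiency} $\dim Y-\dim P$ among admissible pairs. Through $Y=Q^\circ$, covers correspond to admissible pairs, and the size of a cover is $\dim E$ minus the deficiency. Minimum covers thus correspond to optimal pairs.

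The next lemma is the standard argument for the functoriality of Harder--Narasimhan filtrations of quiver representations (see, e.g., Ref.~\cite{Hille2002}). We include its short proof.

\begin{lemma}
\label{lem:functor}
Let $\Gamma'_\mu\colon E'\to F'$ and $\Gamma_\mu\colon E\to F$. Let $f\colon E'\to E$ and $g\colon F'\to F$ be linear maps with $\Gamma_\mu f=g\Gamma'_\mu$ for all $\mu$. If $(Y',P')$ is optimal for $\Gamma'$ and $(Y,P)$ is optimal for $\Gamma$, then
\begin{equation}
\label{eq:uncross}
(Y'\cap f^{-1}Y,\;P'\cap g^{-1}P),\qquad (Y+fY',\;P+gP')
\end{equation}
are optimal for $\Gamma'$ and $\Gamma$, respectively.
\end{lemma}

\begin{proof}
Both pairs are admissible because $\Gamma_\mu f=g\Gamma'_\mu$. Rank--nullity for the map $Y'\to E/Y$ induced by $f$ gives
\[
\dim(Y'\cap f^{-1}Y)+\dim(Y+fY')=\dim Y'+\dim Y ,
\]
and the same identity holds for $P'$, $P$ and $g$. The two deficiencies in Eq.~\eqref{eq:uncross} therefore add up to the sum of the two maxima. Neither can exceed its maximum, so both attain it.
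\end{proof}

When $f$ and $g$ are identities, the lemma shows that optimal pairs are closed under intersections and sums. Hence there are a smallest optimal pair $(Y^-,P^-)$ and a largest one $(Y^+,P^+)$. Applying the lemma to the two smallest pairs, and then to the two largest, gives
\begin{equation}
\label{eq:functor}
fY'^{\,\pm}\subseteq Y^\pm,\qquad gP'^{\,\pm}\subseteq P^\pm .
\end{equation}

For the cut matrix $\Gamma^A$ we write $P^\pm(A)\subseteq V_A$. The largest optimal pair has the largest $P$ and the smallest $Q$ among all minimum covers. Exchanging the two sides identifies this smallest $Q$ with $P^-(\bar A)$. Consequently,
\begin{equation}
\label{eq:canonical}
\bigl(P^+(A),\,P^-(\bar A)\bigr)\ \text{is a minimum cover.}
\end{equation}

\subsubsection{An Example Calculation}
\label{sec:example}

Consider two qubits and $H=\sum_{a,b=0}^3\Gamma_{ab}\,\sigma_a\otimes\sigma_b$, with the Pauli basis $\sigma_0,\dots,\sigma_3$ and
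\begin{equation}
\label{eq:circulant}
\Gamma=\begin{pmatrix}
s&s&t&t\\ t&s&s&t\\ t&t&s&s\\ s&t&t&s
\end{pmatrix}.
\end{equation}
Put $R_a=\sum_b\Gamma_{ab}\sigma_b$. Since $R_3=R_0-R_1+R_2$,
\begin{equation}
\begin{split}
H={}&(\sigma_0+\sigma_3)\otimes R_0+(\sigma_1-\sigma_3)\otimes R_1\\
&+(\sigma_2+\sigma_3)\otimes R_2 .
\end{split}
\end{equation}
The three left operators span $P$, and $Q=0$. This cover is minimum because $\Gamma$ has rank $3$ at $(s,t)=(1,0)$. SGE returns bond dimension $4$, as shown in Appendix~\ref{app:sge}.

\subsection{Extension to TTNOs}

\subsubsection{Nesting of the Canonical Covers}

\begin{lemma}
\label{lem:nest}
If $A\subseteq B$, then
\begin{equation}
P^\pm(B)\subseteq P^\pm(A)\otimes V_{B\setminus A},
\end{equation}
with the same sign on both sides.
\end{lemma}

\begin{proof}
Fix a linear functional $\phi$ on $V_{B\setminus A}$. Define $f\colon V_{\bar B}^*\to V_{\bar A}^*$ by $f(y)=\phi\otimes y$, and let $g=\mathrm{id}_A\otimes\phi\colon V_B\to V_A$. Both $\Gamma_\mu^Af(y)$ and $g\,\Gamma_\mu^B(y)$ are the contraction of $H_\mu$ with $\phi\otimes y$. Equation~\eqref{eq:functor} therefore gives $(\mathrm{id}_A\otimes\phi)P^\pm(B)\subseteq P^\pm(A)$. As this holds for every $\phi$, the claim follows.
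\end{proof}

Choose a root $o$, and let $A_v$ be the set of sites in the subtree of $v$. On the bond between $v\ne o$ and its parent, we use the minimum cover
\begin{equation}
\label{eq:PQ}
P_v=P^+(A_v),\qquad Q_v=P^-(\bar A_v).
\end{equation}
For the root we set $P_o=0$ and $Q_o=\C$. Letting $c$ and $c'$ run over the children of $v$, we claim that
\begin{align}
P_v&\subseteq W_v:=V_v\otimes\bigotimes_cP_c,\label{eq:N1}\\
Q_c&\subseteq V_v\otimes Q_v\otimes\bigotimes_{c'\ne c}P_{c'}.\label{eq:N2}
\end{align}
To see this, note that a tensor that lies in given subspaces on several disjoint groups of sites lies in their tensor product, because the corresponding projectors commute. Equation~\eqref{eq:N1} then follows from Lemma~\ref{lem:nest} with the plus sign and $A_c\subseteq A_v$. For Eq.~\eqref{eq:N2}, apply Lemma~\ref{lem:nest} with the minus sign to $\bar A_v\subseteq\bar A_c$ and to $A_{c'}\subseteq\bar A_c$, and use $P^-(A_{c'})\subseteq P^+(A_{c'})$. At the root, Eq.~\eqref{eq:N1} and the condition involving $Q_o$ are trivial.

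\subsubsection{Distributing the Symbols over the Sites}

Let $\pi_v$ be the orthogonal projector onto $P_v$, extended by the identity on $V_{\bar A_v}$. Then $\Pi_v=\prod_c\pi_c$ projects onto $W_v\otimes V_{\bar A_v}$. We define
\begin{equation}
\label{eq:Cv}
C_v(s)=\Pi_v(1-\pi_v)H(s).
\end{equation}

\begin{lemma}
\label{lem:split}
$C_v(s)\in W_v\otimes Q_v$ and $\sum_vC_v(s)=H(s)$.
\end{lemma}

\begin{proof}
The cover property gives $(1-\pi_v)H\in V_{A_v}\otimes Q_v$, which proves the first claim. Applying it to a child $c$ and using Eq.~\eqref{eq:N2}, we find $(1-\pi_{c'})(1-\pi_c)H=0$ for distinct children $c,c'$. Expanding $\Pi_v=\prod_c[1-(1-\pi_c)]$ thus yields
\[
\Pi_vH=H-\sum_c(1-\pi_c)H .
\]
By Eq.~\eqref{eq:N1} we have $\Pi_v\pi_v=\pi_v$, so
\begin{equation}
C_v=(1-\pi_v)H-\sum_c(1-\pi_c)H .
\end{equation}
The sum over $v$ telescopes to $(1-\pi_o)H=H$.
\end{proof}

\subsubsection{Assembling the Tensors}

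The complete algorithm is as follows.
\begin{enumerate}
\item For each $v\neq o$, compute bases of $P_v$ and $Q_v$. Their elements are the $n_e$ labels of the bond $e$ above $v$.
\item Each label is an operator on one side of its bond. Give it an arrow pointing from that side to the other. Labels in $P_v$ point to the parent, and labels in $Q_v$ point to $v$.
\item Define the entry at $v$ from the labels of the adjacent bonds.
\begin{enumerate}
\item[(i)] If no arrow leaves $v$, expand $C_v(s)\in W_v\otimes Q_v$ in products of incoming labels. The entry is the coefficient in $V_v$ of the given product.
\item[(ii)] If exactly one arrow leaves $v$, expand its label in products of incoming labels of the other bonds, using Eq.~\eqref{eq:N1} or \eqref{eq:N2}. The entry is the coefficient in $V_v$ of the given product.
\item[(iii)] Otherwise the entry is zero.
\end{enumerate}
\end{enumerate}

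\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Consider a labeling with nonzero entries. At most one arrow leaves each site. There are $L$ sites and $L-1$ arrows, so exactly one site $v$ has no outgoing arrow. Following the arrows from any site ends at $v$, so all arrows point toward $v$. Only the entry at $v$ is of type (i), and all other entries are constant. The network is thus of first order.

Now sum over the labelings directed toward a fixed $v$. By rule (ii) and induction from the ends of the branches, a branch whose last bond has the label $w$ contracts to the operator $w$. By rule (i), the sum is then $C_v(s)$. Summing over $v$ gives $H(s)$ by Lemma~\ref{lem:split}.
\end{proof}

The construction also respects on-site symmetries without any increase in bond dimension (Appendix~\ref{app:sym}).

\section{Evaluations}
\label{sec:eval}

\subsection{Comparison with the Bipartite Graph Method and SGE}

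Suppose that the strings are distinct, are built from linearly independent local operators, and each have their own symbol. Then $r_e$ is the size of a maximum matching \cite{Edmonds1967}, which by K\H{o}nig's theorem is the size of a minimum vertex cover. Since $r_e\le n_e$ and every vertex cover is a cover, all these numbers agree. Theorem~\ref{thm:main} thus reproduces the bond dimensions of Refs.~\cite{Ren2020,Li2024} in their setting.

For linear Hamiltonians with shared symbols, our network is never worse than that of Ref.~\cite{Cakir2025} on any bond, by Theorem~\ref{thm:main}(b). It can be far better.

\begin{theorem}
\label{thm:sge}
For every $k\ge1$ there is a two-site Hamiltonian, all of whose prefactors equal one of two symbols, for which SGE combined with the bipartite graph method returns bond dimension $2^k+k$, while $n_e\le2k+1$.
\end{theorem}

The proof is given in Appendix~\ref{app:sge}. It applies to every pivoting strategy and every number of iterations, so the optimality question of Ref.~\cite{Cakir2025} has a negative answer.

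\subsection{Comparison with the SVD Rank}

The classical bounds \cite{Flanders1962,Fortin2004}
\begin{equation}
\label{eq:factor2}
r_e\le n_e\le2r_e
\end{equation}
limit the price of keeping the coefficients symbolic. The first is immediate from Eq.~\eqref{eq:cover}. For the second, take $\Gamma_*=\Gamma(s^*)$ of rank $r_e$ and choose bases in which $\Gamma_*=I_{r_e}\oplus0$. For $\mu\ge1$ and $i,j>r_e$, consider the minor of $\Gamma_*+\tau\Gamma_\mu$ formed by the identity block, row $i$ and column $j$. It equals $\tau(\Gamma_\mu)_{ij}+O(\tau^2)$ and vanishes identically, so $(\Gamma_\mu)_{ij}=0$. The column and row spaces of $\Gamma_*$ therefore cover $\Gamma_1,\dots,\Gamma_m$ and $\Gamma_*$, and hence also $\Gamma_0$.

For linear $H$ with at most two symbols we have $n_e=r_e$. Indeed, the Kronecker normal form \cite{Gantmacher1959} splits the cut matrix into blocks of generically full row or column rank, and each block is covered by its smaller side. This applies to the uniform random ensemble and to the lattice model of Ref.~\cite{Cakir2025}. For these models our construction attains the generic SVD rank at every system size and on every tree.

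With three symbols, the SVD rank can be out of reach. The Dzyaloshinskii--Moriya interaction
\begin{equation}
\label{eq:DM}
H(s)=\sum_{a,b,c=1}^3\varepsilon_{abc}\,s_a\,\sigma_b\otimes\sigma_c
\end{equation}
has an antisymmetric $3\times3$ cut matrix, whose rank is $2$ for every $s\ne0$. Yet $n_e=3$ by Lemma~\ref{lem:koszul} in Appendix~\ref{app:hard}, with $d=3$ and $j=1$. So no regular symbolic MPO for Eq.~\eqref{eq:DM} has bond dimension $2$. In general, the correct benchmark for a symbolic construction is $n_e$ rather than $r_e$.

\subsection{Hamiltonians with a Fixed Numerical Part}

Let now $H_0\ne0$. Our network is still optimal among first-order networks. General polynomial networks can exploit cancellations between products of symbols, but each of them has $D_e\ge r_e$. By Eq.~\eqref{eq:factor2}, ours is within a factor of two of the optimum on every bond. This guarantee is the best possible.

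\begin{theorem}
\label{thm:hard}
Let $D^*(H)$ be the minimum of $D_{\max}$ over all polynomial MPOs for $H$. For every $\eta>0$, it is NP-hard to approximate $D^*(H)$ within a factor $2-\eta$. This holds even for qubit chains with
\[
H=\sum_{i<j}J_{ij}(s)\,Z^{(i)}Z^{(j)},
\]
where the $J_{ij}$ are affine functions with integer coefficients.
\end{theorem}

The proof is given in Appendix~\ref{app:hard}. Allowing a constant term thus turns an exactly solvable problem into one whose approximation threshold is two, unless $\mathrm{P}=\mathrm{NP}$.

\section{Discussion and Future Work}
\label{sec:discussion}

We have determined the optimal bond dimensions of symbolic MPOs and TTNOs for all Hamiltonians that are linear in their symbols, and we have given a polynomial-time construction that attains them. Arbitrary functions of the symbols that are differentiable at the origin offer no advantage over the simplest first-order networks. With a fixed numerical part, the same construction achieves the best approximation factor possible in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.

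The results concern exact representations on a given tree. If only one numerical parameter value is needed, a rank decomposition remains preferable and may save up to a factor of two. We minimize bond dimensions and not the number of nonzero entries. We have also not implemented the algorithm, so its practical running time is untested. Natural next steps are an implementation, the choice of sparse bases for $P_v$ and $Q_v$, and prefactors that contain products of symbols.

\appendix

\section{Symmetries and Quantum Numbers}
\label{app:sym}

Let a group $G$ act by on-site unitaries that commute with every $H_\mu$. Conjugation acts unitarily on each $V_A$ and permutes the minimum covers. It therefore preserves the extremal subspaces $P^\pm(A)$. The orthogonal projectors $\pi_v$ then commute with the action, and each $C_v(s)$ is invariant. The inclusions \eqref{eq:N1} and \eqref{eq:N2} are equivariant.

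Let the bond above $v$ carry the representation $P_v\oplus Q_v^*$ at the parent, and its dual at $v$. Rules (i) and (ii) then define $G$-invariant tensors. For Abelian $G$, we may choose all labels to have definite charge, which gives the usual block-sparse form \cite{Singh2010}. This applies to every network built by our algorithm, so imposing the symmetry does not enlarge any bond.

\section{Limitations of Symbolic Gaussian Elimination}
\label{app:sge}

SGE, as defined in Ref.~\cite{Cakir2025}, stores each matrix element as a rational multiple of a single symbol. It removes parallel rows and columns, and it adds multiples of one row or column to another. An addition is forbidden if it would create a sum of different symbols. A minimum vertex cover is taken at the end.

Let $M$ be an $N\times N$ matrix of zeros and ones with pairwise distinct rows and pairwise distinct columns. Let $\mathbf 1$ be the all-ones column vector, and put
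\begin{equation}
\label{eq:twosym}
\Gamma=sM+t\,(\mathbf 1\mathbf 1^T-M).
\end{equation}
Any two rows of $\Gamma$ have a position at which one contains $s$ and the other contains $t$. They are therefore not parallel, and adding a nonzero multiple of one to the other is forbidden. The same holds for columns, and both facts survive permutations and nonzero rescalings. So SGE cannot eliminate anything. All elements of $\Gamma$ are nonzero, the bipartite graph is complete, and the method returns $N$. Equation~\eqref{eq:circulant} is an instance with $N=4$.

\begin{proof}[Proof of Theorem~\ref{thm:sge}]
Let $B$ be the $2^k\times k$ matrix whose rows are all binary words of length $k$, and let
\begin{equation}
M=\begin{pmatrix}B&0\\0&B^T\end{pmatrix},\qquad N=2^k+k .
\end{equation}
The rows of $B$ are distinct, and the rows of $B^T$ are distinct and nonzero. Hence the rows of $M$ are distinct, and likewise its columns. Take two sites, each with $N$ linearly independent Hermitian operators $O_1,\dots,O_N$, and let $H=\sum_{a,b}\Gamma_{ab}\,O_a\otimes O_b$ with $\Gamma$ from Eq.~\eqref{eq:twosym}. The method returns $N$.

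On the other hand, $\rank M\le2k$. Let $P$ be the span of $\mathbf 1$ and the columns of $M$. Then $(P,0)$ is a cover of size at most $2k+1$.
\end{proof}

\section{Implementation Details}
\label{app:impl}

We prove Theorem~\ref{thm:main}(c) using the following result of Franks, Soma and Goemans \cite{Franks2023}. Given matrices $\Gamma_\mu$ over $\Q(i)$, the smallest subspace $Y$ that maximizes
\[
\dim Y-\dim\sum_\mu\Gamma_\mu Y
\]
can be computed in deterministic polynomial time, including bit complexity. This subspace is our $Y^-$. Rectangular matrices can be padded with zeros.

\emph{Small cut matrices.} Let $O_k^A=\bigotimes_{v\in A}O_k^{(v)}$ and $S_A=\spn_kO_k^A$. The Gram matrix
\begin{equation}
\label{eq:gram}
\langle O_k^A,O_l^A\rangle=\prod_{v\in A}\tr\bigl(O_k^{(v)\dagger}O_l^{(v)}\bigr)
\end{equation}
is computable in polynomial time. Ordinary Gaussian elimination on it selects a basis of $S_A$ among the substrings and expands the other substrings in this basis. No independence of the local operators is assumed. We obtain each $H_\mu\in S_A\otimes S_{\bar A}$ as a matrix with at most $K$ rows and $K$ columns.

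The image of every $\Gamma_\mu^A$ lies in $S_A$, so a cover remains a cover when $P$ is replaced by $P\cap S_A$. The same holds for $Q$. All minimum covers thus lie in $S_A$ and $S_{\bar A}$, and they are exactly the minimum covers of the small matrices. In particular, $n_e\le K$.

\emph{Canonical covers.} For each $v\neq o$, we apply the cited algorithm to the maps $\Gamma_\mu^{\bar A_v}\colon S_{A_v}^*\to S_{\bar A_v}$. Then
\[
Q_v=\sum_\mu\Gamma_\mu^{\bar A_v}Y^-,
\]
and $P_v$ is the annihilator of $Y^-$ in $S_{A_v}$. Every bond is computed directly from the input. Bit lengths therefore do not accumulate along the tree, and the bonds can be processed in parallel.

\emph{Entries.} Each label is a linear combination of at most $K$ substrings. So is each element of the dual bases in $P_v$ and $Q_v$, obtained by inverting the Gram matrix of the labels. The operator $(1-\pi_v)H_\mu$ is a linear combination of the at most $K^2$ strings $O_k^{A_v}\otimes O_l^{\bar A_v}$.

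An entry of type (i) is the partial inner product of $(1-\pi_v)H(s)$ with the duals of the incoming labels. The projector $\Pi_v$ may be dropped here because the duals on the child bonds lie in the spaces $P_c$. An entry of type (ii) is the same partial inner product taken with the outgoing label. For each string, it factorizes over the branches into sums of terms of the form \eqref{eq:gram}. Every entry thus takes polynomial time. A site of degree $z$ has at most $K^z$ entries, which completes the proof. For unbounded degree, the time is polynomial in the combined size of the input and the dense output tensors.

For practical use, Ref.~\cite{Franks2023} also gives a simple randomized algorithm for $Y^-$. It performs linear algebra on $\sum_\mu\Gamma_\mu\otimes X_\mu$ with random square matrices $X_\mu$. Iwamasa recently showed that matrices $X_\mu$ of size $\max_{\mu}\rank\Gamma_\mu$ suffice to attain the noncommutative rank \cite{Iwamasa2026}. This size is small if each symbol occurs in few terms.

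\section{Derivation of the Approximation Threshold}
\label{app:hard}

\subsection{Exterior Multiplication}

For $x\in\C^d$ and $0\le j<d$, let
\begin{equation}
\kappa_j(x)\colon\Lambda^j\C^d\to\Lambda^{j+1}\C^d,\qquad w\mapsto x\wedge w .
\end{equation}
In the standard bases, this matrix is linear in $x$ with integer coefficients, and $\kappa_j(x)\kappa_{j-1}(x)=0$. Derksen and Makam used these maps to show that the factor $2$ in Eq.~\eqref{eq:factor2} is asymptotically tight, and they computed their noncommutative rank \cite{Derksen2018}. We recall that value with a short proof.

\begin{lemma}
\label{lem:koszul}
The minimum cover size is additive under direct sums of matrices. For $\kappa_j$ it equals $\min\bigl\{\binom dj,\binom d{j+1}\bigr\}$.
\end{lemma}

\begin{proof}
For a direct sum, apply Eq.~\eqref{eq:functor} with $f$ and $g$ the projections onto one summand. The smallest optimal pair is preserved by all these projections, so it is a direct sum of admissible pairs of the summands. Conversely, any such sum is admissible. The maximal deficiency, and with it the minimum cover size, is therefore additive.

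For $\kappa_j$, the group $\mathrm{GL}_d(\C)$ preserves the span of the matrices $\kappa_j(x)$. It thus permutes the optimal pairs and fixes the smallest one. Exterior powers are irreducible, so each of the two subspaces in the corresponding cover is zero or the whole space. They cannot both be zero, because $\kappa_j\neq0$. Either whole space alone is a cover, which gives the claim.
\end{proof}

\subsection{The Reduction}

We start from a theorem of Guruswami and Raghavendra \cite{Guruswami2009}. For every fixed $\epsilon\in(0,1/2)$, given $N$ affine equations $\lambda_i(y)=0$ with integer coefficients, it is NP-hard to distinguish between these two cases:
\begin{enumerate}
\item[(I)] Some integer $y$ satisfies at least $(1-\epsilon)N$ equations.
\item[(II)] No real $y$ satisfies more than $\epsilon N$ equations.
\end{enumerate}
Taking real parts shows that (II) then holds for complex $y$ as well. By repeating all equations, we may assume $\epsilon N\ge1$.

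Fix an integer $q\ge1$, let $d=2q$, and put
\begin{equation}
a=\binom{2q}{q},\qquad b=\binom{2q}{q\pm1}=\frac{q}{q+1}\,a .
\end{equation}
With $\Delta(y)=\diag(\lambda_1(y),\dots,\lambda_N(y))$ and symbols $s=(x,y)$, define
\begin{equation}
\label{eq:gadget}
\Gamma(x,y)=\begin{pmatrix}
I_a\otimes\Delta(y)&\kappa_{q-1}(x)\otimes I_N\\
\kappa_q(x)\otimes I_N&0
\end{pmatrix}.
\end{equation}
This is a square affine matrix of size $N'=(a+b)N$. On a chain of $2N'$ qubits, let
\begin{equation}
H(x,y)=\sum_{i,j=1}^{N'}\Gamma_{ij}(x,y)\,Z^{(i)}Z^{(N'+j)} .
\end{equation}
For fixed $q$, the reduction takes polynomial time.

\subsection{Case (I): Every Polynomial MPO Is Large}

Take a polynomial MPO for $H$ and cut it at the central bond. Extracting the coefficients of $Z^{(i)}$ on the left and of $Z^{(N'+j)}$ on the right gives a polynomial factorization of $\Gamma$ with inner dimension at most $D_{\max}$.

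Substitute the assignment $y$ from (I), and keep only the rows and columns that belong to satisfied equations. Up to permutations, what remains is a direct sum of at least $(1-\epsilon)N$ copies of $\kappa_{q-1}(x)\oplus\kappa_q(x)$. This matrix is linear in $x$. Lemmas~\ref{lem:lower} and \ref{lem:koszul} give
\begin{equation}
\label{eq:caseI}
D^*(H)\ge2b\,(1-\epsilon)N .
\end{equation}

\subsection{Case (II): Some Polynomial MPO Is Small}

Let $k=\lfloor\epsilon N\rfloor$. Choose a constant $(N-k)\times N$ matrix $U$ whose maximal minors are all nonzero, for example a Vandermonde matrix. For every complex $y$, at least $N-k$ diagonal elements of $\Delta(y)$ are nonzero, so $U\Delta(y)$ has full row rank. Its maximal minors therefore have no common zero. By Hilbert's Nullstellensatz, a polynomial combination of them equals $1$. The same combination of the corresponding adjugate matrices, padded with zero rows, is a polynomial matrix $B(y)$ with
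\begin{equation}
U\Delta B=I_{N-k}.
\end{equation}
Put $T=BU$. Then $U(I_N-\Delta T)=0$, so the columns of $I_N-\Delta T$ lie in the constant $k$-dimensional space $\ker U$. Hence
\begin{equation}
\label{eq:defect}
I_N-\Delta T=\Phi\Psi ,
\end{equation}
with a constant $N\times k$ matrix $\Phi$ and a polynomial $k\times N$ matrix $\Psi$. We claim that
\begin{equation}
\label{eq:small}
\begin{split}
\Gamma={}&\begin{pmatrix}I_a\otimes\Delta\\ \kappa_q\otimes I_N\end{pmatrix}
\begin{pmatrix}I_{aN}&\ \kappa_{q-1}\otimes T\end{pmatrix}\\
&+\begin{pmatrix}\kappa_{q-1}\otimes\Phi\\0\end{pmatrix}
\begin{pmatrix}0&\ I_b\otimes\Psi\end{pmatrix}.
\end{split}
\end{equation}
The left blocks agree with Eq.~\eqref{eq:gadget} by inspection. The upper right block is $\kappa_{q-1}\otimes(\Delta T+\Phi\Psi)=\kappa_{q-1}\otimes I_N$, by Eq.~\eqref{eq:defect}. The lower right block is $\kappa_q\kappa_{q-1}\otimes T=0$.

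Thus $\Gamma=\alpha\beta$ with polynomial factors and inner dimension $D=aN+bk$, and
\[
H=\sum_{u=1}^D\Bigl(\sum_i\alpha_{iu}Z^{(i)}\Bigr)\Bigl(\sum_j\beta_{uj}Z^{(N'+j)}\Bigr).
\]
This is an MPO with $D_{\max}\le D+1$. In the left half, the bond after site $\ell$ carries the identity and the $D$ partial sums $\sum_{i\le\ell}\alpha_{iu}Z^{(i)}$. The right half is its mirror image. Using $b\le a$ and $\epsilon N\ge1$, we obtain
\begin{equation}
\label{eq:caseII}
D^*(H)\le aN+bk+1\le a\,(1+2\epsilon)N .
\end{equation}

The ratio of the bounds \eqref{eq:caseI} and \eqref{eq:caseII} is
\begin{equation}
\frac{2q}{q+1}\cdot\frac{1-\epsilon}{1+2\epsilon}.
\end{equation}
It exceeds $2-\eta$ for a large constant $q$ and a small constant $\epsilon$. An approximation of $D^*(H)$ within a factor $2-\eta$ would then distinguish (I) from (II). This proves Theorem~\ref{thm:hard}.

\end{document}
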